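\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\Heff}{H_{\rm eff}}
\newcommand{\ee}{\mathsf{e}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}

\title{Dispersion and Travelling Waves\\ in Microstructured Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether waves in the continuous spectral subspace of $H=-\Delta+V$ must spread, when $V$ is an arbitrary bounded, time-independent potential. They need not. For every $d\ge2$ and every bounded energy interval $J$, we construct a smooth bounded potential on $\RR^d$ for which the spectrum in $J$ is absolutely continuous and \emph{every} solution of $i\partial_t\psi=H\psi$ with energy in $J$ is the sum of two counter-propagating travelling waves. These move at constant speed and recover their shape exactly, for all time. More generally, any real-analytic function with non-zero derivative is, locally, the exact dispersion relation of a planar waveguide. In the opposite direction, we prove that only absolutely continuous spectrum allows such behavior: in every dimension, singular continuous states decay in time average, uniformly in space. This follows from a dynamical characterization of the singular continuous subspace of any self-adjoint operator. Hence a wave packet which does not spread is either a superposition of bound states, or is absolutely continuous and sweeps out a volume at least proportional to the time.
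\end{abstract}

\section{Introduction}

This paper concerns the large-time behavior of the linear Schr\"odinger equation
\begin{equation}\label{schrod}
i\partial_t\psi\ =\ H_V\psi,\qquad H_V\ \equiv\ -\Delta+V,\qquad \psi(0)=\psi_0\in L^2(\RR^d),
\end{equation}
with a real, bounded potential which need not decay. Such potentials describe crystals, disordered solids and, in paraxial optics, photonic microstructures.

Duch\^ene, Vuki\'cevi\'c and Weinstein~\cite{DVW} showed that a microstructure can act on the dynamics in a way that its average does not predict. In one dimension, a localized mean-zero potential oscillating on a scale $\eps$ creates a bound state, and changes the rate of local decay after a time of order $\eps^{-4}$. In their setting the part of the solution orthogonal to the bound state still spreads, and its amplitude tends to zero. For a general potential, the RAGE theorem says only that a state in the continuous subspace $\HH_c=\HH_{ac}\oplus\HH_{sc}$ leaves each \emph{fixed} bounded set, in time average. It does not prevent the state from leaving in one piece.

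\smallskip
\noindent{\it Question: Can a static microstructure switch off dispersion altogether?}
\smallskip

It can. Our examples are smooth bounded potentials in the plane, of the form
\begin{equation}\label{Vform}
V(x,y)\ =\ q_{\rm av}(y)\ +\ \sum_{j=1}^{M}q_j(y)\cos(jx),
\end{equation}
which are constant for large negative $y$. For an entire open interval of energies, $J$, each solution with $\psi_0\in{\rm Ran}\,\mathbf 1_J(H_V)$ splits as $\psi=\psi_++\psi_-$, where
\begin{equation}\label{dalembert}
\psi_\pm(t+T_*,x,y)\ =\ e^{i\vartheta}\,\psi_\pm(t,x\mp2\pi,y)\qquad\text{for all }t\in\RR ,
\end{equation}
with fixed $T_*>0$ and $\vartheta\in\RR$ (Corollary~\ref{cor:soliton}). Thus, at these energies, \eqref{schrod} obeys a d'Alembert formula. The waves $\psi_\pm$ may be taken in the Schwartz class, and no dispersive or global Strichartz estimate holds on $\HH_{ac}$. Behind~\eqref{dalembert} is a guided mode whose dispersion relation $\omega(k)$ is exactly linear. Theorem~\ref{thm:main} shows that any other analytic $\omega$ with $\omega'\neq0$ can be prescribed as well.

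The mechanism is the following. We place parallel wells at $y=0,L,2L,\dots$ and couple them by a weak oscillatory potential. Near a quasi-momentum $k_0$, the array is governed by an effective lattice operator, in the variable $\zeta=(k-k_0)/\delta$, $\delta\ll1$. To leading order this operator has an edge state with linear dispersion and with amplitude $\zeta^j$ in the $j$-th cell, for $|\zeta|<1$. A small change $\tau_n$ of the couplings at depth $n/2$ shifts the scaled energy of the state, to first order, by
\[
(1-\zeta^2)\,\tau_n\,\zeta^n .
\]
There is therefore one control for each Taylor coefficient of $\omega$. The difficulty is that the errors of the lattice model are present at every depth, so that the corrections do not decay either, while the edge state delocalizes at $|\zeta|=1$. We solve for all the $\tau_n$ at once, on a complex annulus which contains the circle $|\zeta|=1$ in its interior.

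\smallskip
\noindent{\it Question: Which kinds of spectrum allow a wave to escape without spreading?}
\smallskip

One might expect singular continuous states, which are the closest to bound states, to be the most likely to stay concentrated. The opposite is true. For every bounded $V$ and every $d\ge1$,
\begin{equation}\label{sc-intro}
\psi_0\in\HH_{sc}\quad\Longrightarrow\quad \frac1T\int_0^T\ \sup_{X_0\in\RR^d}\ \|\psi(t)\|_{L^2(|X-X_0|\le1)}\ dt\ \to\ 0\quad\text{as }T\to\infty ;
\end{equation}
see Corollary~\ref{cor:rage}. By~\eqref{dalembert}, the same statement for $\HH_{ac}$ is false. In fact, a basis-free form of~\eqref{sc-intro} characterizes $\HH_{sc}$ (Theorem~\ref{thm:sc}).

\subsection{Outline of the paper}

Section~\ref{sec:review} recalls the Floquet--Bloch and scattering theory that we use. Section~\ref{sec:main} states the two main theorems and their consequences. Section~\ref{sec:sc} contains the proofs concerning singular continuous spectrum. The effective lattice operator and the proof of Theorem~\ref{thm:main} are in section~\ref{sec:hard}, which is independent of section~\ref{sec:sc}. Appendix~\ref{sec:wells} gives the estimates on the array of wells.

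\subsection{Remarks on related work}

\begin{enumerate}[(1)]
\item The conjectures of~\cite{DVW} on localized oscillatory potentials in dimensions two and three were proved by Drouot~\cite{Drouot}. For dispersive estimates with decaying potentials see~\cite{Schlag}. Without decay, estimates are known for particular classes of one-dimensional operators: periodic~\cite{Cuccagna}, small quasi-periodic~\cite{BZ} and limit-periodic~\cite{BDFY}. Phase-averaged bounds for the Fibonacci Hamiltonian are in~\cite{Leclerc}. Statement~\eqref{sc-intro} gives no rate, but it requires no structure.

\item Familiar non-spreading solutions are either trapped, like the coherent states of the harmonic oscillator, or not square integrable, like the Airy packet~\cite{BB}. Square integrable travelling packets occur for other Hamiltonians, for example in crossed electric and magnetic fields. Jakubsk\'y and Tu\v sek~\cite{JT} observed that a locally linear band produces them, and exhibited such bands for Dirac operators. They note that they know of no non-relativistic example. Kerner, Post, Sabri and T\"aufer~\cite{KPST} found lattice operators with absolutely continuous spectrum and no dispersion, using hopping of infinite range. To our knowledge, Corollary~\ref{cor:soliton} is the first example of the form $-\Delta+V$.

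\item The edge state $\zeta^j$ is modelled on that of the zigzag edge of graphene; see~\cite{FW} for a derivation of the latter from a continuum operator. Adjusting an edge dispersion curve by modifying the couplings near the edge is a known idea in physics~\cite{Uhrig,GR}. Here the curve is prescribed exactly. Our reduction uses the Grushin (Schur complement) method~\cite{SZ} and the Combes--Thomas argument. In section~\ref{sec:tuning} we introduce a counterterm and show afterwards that it vanishes, a device familiar from KAM theory.

\item For the RAGE theorem of Ruelle, Amrein--Georgescu and Enss, and for the transport bounds of Guarneri, Combes and Last, see~\cite{Last}. The absolutely continuous case of Corollary~\ref{cor:rage}(2) is their counting argument. Step~2 of section~\ref{sec:sc} adapts the proof of Weil's lemma that a locally compact monothetic group is compact or discrete~\cite[\S2.3]{Rudin}.
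\end{enumerate}

\subsection{Notation, norms and function spaces}

Inner products are linear in the second argument, and $D=-i\partial$. The space $C_b^\infty$ consists of the smooth functions with all derivatives bounded. For $n\in\ZZ^d$ we set $Q_n=n+[0,1)^d$, and $\|f\|_{\rm ul}=\sup_n\|f\|_{L^2(Q_n)}$. The projections onto $\HH_{pp},\HH_{ac},\HH_{sc},\HH_c$ are $P_{pp},P_{ac},P_{sc},P_c$. A vector has \emph{bounded energy} if its spectral measure has compact support. Sequences in $\ell^2$ and $\ell^\infty$ are indexed by $\{0,1,2,\dots\}$, and terms with a negative index are omitted. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. In section~\ref{sec:hard} and the appendix, constants do not depend on $L$ or on the index of a well, and $o(1)$ refers to $L\to\infty$.

\section{Review of guided modes and Jost solutions}\label{sec:review}

\subsection{Potentials periodic in one direction}

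Let $V\in C_b^\infty(\RR^2)$ be real and $2\pi$-periodic in $x$. Then $H_V$ is the direct integral, over $k\in\RR/\ZZ$, of the operators
\[
H(k)\ =\ (D_x+k)^2+D_y^2+V\qquad\text{on}\quad \mathfrak h=L^2\big((\RR/2\pi\ZZ)\times\RR,\ \tfrac{dx}{2\pi}\,dy\big),
\]
with domain the Sobolev space $H^2$; see~\cite[\S XIII.16]{RS}. The operator $H(k+1)$ is unitarily equivalent to $H(k)$, and $H(-k)$ is the complex conjugate of $H(k)$.

A simple isolated eigenvalue $\omega(k)$ of $H(k)$ is analytic in $k$. Its normalized eigenfunction $\Psi(x,y;k)$, the guided mode, can be chosen real-analytic in $k$. By the Combes--Thomas argument and elliptic regularity, $\Psi$ and all its derivatives in $(x,y,k)$ decay exponentially as $|y|\to\infty$, locally uniformly in $k$.

\subsection{A single well}\label{sec:onewell}

Fix a real $W\in C_c^\infty(\RR)$ such that $D_y^2+W$ has spectrum $\{-1\}\cup[0,\infty)$. A rescaled shallow well has this property. For $\theta>0$ let $W_\theta(y)=\theta^2W(\theta y)$, whose only eigenvalue is $-\theta^2$. For $\varkappa>0$, the Jost solutions $f_\pm$ of $(D_y^2+W_\theta+\varkappa^2)f=0$ equal $e^{\mp\varkappa y}$ near $\pm\infty$. On the opposite side of the well,
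\begin{equation}\label{jost}
f_\pm(y)\ =\ \alpha(\varkappa/\theta)\,e^{\mp\varkappa y}+\tilde\alpha_\pm\,e^{\pm\varkappa y},\qquad\text{and}\quad f_+f_-'-f_+'f_-\ =\ 2\varkappa\,\alpha(\varkappa/\theta).
\end{equation}
Here $\alpha(s)=1/t^W(is)$, where $t^W$ is the transmission coefficient. The function $\alpha$ is real and smooth on $(0,\infty)$. Its only zero there is $s=1$, and this zero is simple~\cite{DT}.

\section{Prescribed dispersion relations, travelling waves and uniform decay}\label{sec:main}

\noindent{\bf Hypotheses ($\Omega$):} {\em The number $k_0$ is real and $2k_0\notin\ZZ$. The function $\omega$ is real-valued and analytic near $k_0$, and $v\equiv\omega'(k_0)>0$. We write $E_0=\omega(k_0)$.}

\smallskip
The case $v<0$ is obtained by changing $k$ into $-k$.

\begin{theorem}[Prescribed dispersion relation]\label{thm:main}
Assume Hypotheses~$(\Omega)$. There exist a real potential $V\in C_b^\infty(\RR^2)$ of the form~\eqref{Vform}, constant for large negative $y$, and an open interval $I\ni k_0$, disjoint from $\frac12\ZZ$ and on which $\omega'>0$, such that the following holds with $J=\omega(I)$.
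\begin{enumerate}[(1)]
\item For $k\in I$, one has $\sigma(H(\pm k))\cap J=\{\omega(k)\}$, and $\omega(k)$ is a simple eigenvalue.
\item For real $k\notin(I\cup -I)+\ZZ$, one has $\sigma(H(k))\cap J=\emptyset$.
\end{enumerate}
\end{theorem}

The proof is deferred to section~\ref{sec:hard}.

\subsection{Media without dispersion}

\begin{Corollary}[Travelling waves]\label{cor:soliton}
Let $d\ge2$ and let $J$ be a non-empty bounded open interval. There exist a real $V\in C_b^\infty(\RR^d)$ and numbers $\ell,T_*>0$, $\vartheta\in\RR$, with the following properties. The spectrum of $H_V$ contains $J$ and is purely absolutely continuous there. One has ${\rm Ran}\,\mathbf 1_J(H_V)=\HH_+\oplus\HH_-$, where $\HH_\pm$ are infinite-dimensional invariant subspaces in which Schwartz functions are dense, and
\begin{equation}\label{shift}
\big(e^{-iT_*H_V}\psi\big)(X)\ =\ e^{i\vartheta}\,\psi(X_1\mp\ell,X_2,\dots,X_d),\qquad \psi\in\HH_\pm .
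\end{equation}
Instead of $J$, one may prescribe the speed $\ell/T_*>0$.
\end{Corollary}

\begin{proof}
Let $d=2$, and apply Theorem~\ref{thm:main} to $\omega(k)=E_0+v(k-k_0)$, with any $v>0$. The spectral subspace for $\omega(I)$ is then $\HH_+\oplus\HH_-$, where $\HH_+$ consists of the functions
\[
\int_I f(k)\,e^{ikx}\,\Psi(x,y;k)\,dk,\qquad f\in L^2(I),
\]
and $\HH_-$ of their complex conjugates. These functions are Schwartz if $f\in C_c^\infty(I)$. On each subspace $H_V$ acts as multiplication by $\omega(k)$, so its spectrum is absolutely continuous. With $T_*=2\pi/v$ and $\vartheta=2\pi(k_0-E_0/v)$, we have $e^{-iT_*\omega(k)}=e^{i\vartheta}e^{-2\pi ik}$. Since $\Psi$ is periodic in $x$, this is~\eqref{shift} with $\ell=2\pi$.

Replacing $V$ by $\mu^2V(\mu\,\cdot)$ plus a constant, with $\mu$ large, we make the energy interval contain the given $J$; we then restrict to $J$. For $d\ge3$, add a potential $\tilde W(X_3,\dots,X_d)\in C_b^\infty$ such that $-\Delta+\tilde W$ has a simple ground state of energy $0$, with the rest of its spectrum above $\sup J-\inf\sigma(H_V)$. A rescaled well plus a constant will do.
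\end{proof}

For $\psi_0\in\HH_\pm$ each norm $\|\psi(t)\|_{L^p}$ is periodic in $t$. In particular, no non-zero solution of this kind belongs to $L^q(\RR_t;L^p)$ with $q<\infty$.

\begin{Remark}\rm
The waveguide has to be open. If $H(k)$ has compact resolvent, as for a one-dimensional periodic potential or a guide with confining walls, each eigenvalue branch is analytic on all of $\RR$ and bounded below. It cannot then be linear with $v\ne0$ on an interval. Our microstructure fills a half-plane and is finely tuned. We make no claim about structures of finite width, or about stability under perturbations of $V$.
\end{Remark}

\subsection{Singular continuous states always disperse}

Let $H$ be self-adjoint on a separable Hilbert space. Define
\[
\mathcal M_T(\psi)\ \equiv\ \sup_{(e_n)}\ \frac1T\int_0^T\ \sup_n\big|\langle e_n,e^{-itH}\psi\rangle\big|\ dt ,
\]
where the first supremum is over all orthonormal systems $(e_n)$.

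\begin{theorem}[Characterization of the singular continuous subspace]\label{thm:sc}
A vector $\psi$ belongs to $\HH_{sc}$ if and only if $\mathcal M_T(\psi)\to0$ as $T\to\infty$.
\end{theorem}

On a lattice, the basis of sites gives decay in time average of all $\ell^p$ norms, $p>2$, and hence of the inverse participation ratio. In the continuum we obtain:

\begin{Corollary}[RAGE theorem, uniformly in space]\label{cor:rage}
Let $d\ge1$, let $V\in L^\infty(\RR^d)$ be real, and let $\psi(t)$ solve~\eqref{schrod}.
\begin{enumerate}[(1)]
\item If $\psi_0\in\HH_{sc}$, then $T^{-1}\int_0^T\|\psi(t)\|_{\rm ul}\,dt\to0$. If moreover $\psi_0$ has bounded energy, the same holds for $\|\psi(t)\|_{L^p}$, $2<p\le\infty$.
\item If $\psi_0\in\HH_c$, $T_i\to\infty$, and the sets $\Lambda_i\subset\ZZ^d$ have $o(T_i)$ elements, then
\[
\frac1{T_i}\int_0^{T_i}\max_{n\in\Lambda_i}\|\psi(t)\|_{L^2(Q_n)}\,dt\ \to\ 0 .
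\]
\end{enumerate}
\end{Corollary}

Both results are proved in section~\ref{sec:sc}. The speed in Corollary~\ref{cor:soliton} can be arbitrarily small, so for $d\ge2$ one cannot replace $o(T_i)$ by $\eta T_i$ for any $\eta>0$. The time average in Theorem~\ref{thm:sc} is also needed: generic limit-periodic Schr\"odinger operators on $\ZZ$ have singular continuous spectrum and $\limsup_{t\to\infty}\|e^{-itH}\delta_0\|_{\ell^\infty}=1$~\cite{BDFY}.

We call a solution \emph{non-spreading} if there are centers $X(t)\in\RR^d$ such that
\[
\lim_{R\to\infty}\ \sup_{t\ge0}\ \|\psi(t)\|_{L^2(|X-X(t)|>R)}\ =\ 0 .
\]

\begin{Corollary}[Non-spreading wave packets]\label{cor:class}
Let $V\in L^\infty(\RR^d)$ be real and let $\psi\neq0$ be non-spreading. Then either $\psi_0\in\HH_{pp}$, or $\psi_0\in\HH_{ac}$ and $X([0,T])$ meets at least $cT$ of the cubes $Q_n$, for some $c>0$ and all large $T$. The second alternative occurs in every dimension $d\ge2$.
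\end{Corollary}

\begin{proof}
Let $P$ be one of $P_{pp},P_{sc},P_c$, and suppose $P\psi_0\ne0$. Since $\langle\psi(t),P\psi(t)\rangle=\|P\psi_0\|^2$, there are $R,c>0$ such that
\begin{equation}\label{follow}
\|P\psi(t)\|_{L^2(|X-X(t)|\le R)}\ \ge\ c\qquad\text{for all }t\ge0.
\end{equation}
By Corollary~\ref{cor:rage}(1), it follows that $P_{sc}\psi_0=0$. If $P_{pp}\psi_0\neq0$, then~\eqref{follow} forces $X(t)$ to be bounded, because the orbit $P_{pp}\psi(t)$ is precompact. If $P_c\psi_0\ne0$, then~\eqref{follow} and Corollary~\ref{cor:rage}(2) give the lower bound on the number of cubes. These two conclusions exclude each other. The last assertion is Corollary~\ref{cor:soliton}.
\end{proof}

\section{Time decay of singular continuous states; proof of Theorem~\ref{thm:sc}}\label{sec:sc}

\subsection{Singular continuity implies $\mathcal M_T\to0$}

Let $\psi\in\HH_{sc}$, $\|\psi\|=1$, and let $U$ be the restriction of $e^{-iH}$ to $\HH_{sc}$. This unitary operator has purely singular continuous spectrum. Suppose that $\mathcal M_T(\psi)\not\to0$. Split the time into its integer part and its fractional part $s$, fix a suitable $s$, and absorb $e^{isH}$ into the orthonormal system. We obtain $c>0$, integers $N_i\to\infty$ and orthonormal systems $(e^i_n)_n$ such that
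\[
\frac1{N_i}\sum_{t=0}^{N_i-1}\sup_n|\langle e_n^i,U^t\psi\rangle|\ >\ 2c .
\]
The supremum then exceeds $c$ for at least $cN_i$ values of $t$. Put $w_n^i=P_{sc}e_n^i$, discarding the zero vectors. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_n|\langle U^{-t}w_n^i,\phi\rangle|^2\ \le\ \|\phi\|^2,\qquad \phi\in\HH_{sc},\ t\in\ZZ .
\end{equation}

\noindent{\it Step 1: an invariant measure.} Give $\mathcal X=\{w\in\HH_{sc}:0<\|w\|\le1\}$ the weak topology. It is an open subset of a compact metrizable space, and $U$ is a homeomorphism of $\mathcal X$. Define measures on $\mathcal X$ by
\[
m_i\ =\ \frac1{N_i}\sum_{t=0}^{N_i-1}\sum_n\delta_{U^{-t}w_n^i}.
\]
If $K\subset\mathcal X$ is compact, there are finitely many vectors $\phi_r$ with $\sum_r|\langle w,\phi_r\rangle|^2\ge1$ on $K$. By~\eqref{bessel}, for each $t$ at most $C_K=\sum_r\|\phi_r\|^2$ of the points $U^{-t}w_n^i$ lie in $K$. Hence $m_i(K)\le C_K$. Moreover, for continuous $f$ supported in $K$, a telescoping sum gives $|\int(f\circ U-f)\,dm_i|\le2C_K\|f\|_\infty/N_i$.

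A subsequence of $(m_i)$ therefore converges vaguely to a $U$-invariant Radon measure $m$. By~\eqref{bessel} and lower semicontinuity,
\begin{equation}\label{besselm}
\int|\langle w,\phi\rangle|^2\,dm(w)\ \le\ \|\phi\|^2,\qquad\phi\in\HH_{sc}.
\end{equation}
The compact set $\{|\langle w,\psi\rangle|\ge c\}$ has $m_i$-measure at least $c$. Thus $m\neq0$.

The weak and norm topologies have the same Borel sets, and the norm topology is separable. We can therefore fix $w\in\mathcal X$ such that every open norm ball $B(w,\rho)$ has positive measure. Let $r=\|w\|$. On $B(w,3r/4)$ we have $|\langle w',w\rangle|\ge r^2/4$, so this ball has finite measure by~\eqref{besselm}.

\smallskip
\noindent{\it Step 2: $w$ is not recurrent.} The function $\mathsf d(t)=\|U^tw-w\|$ on $\ZZ$ is even and subadditive. It is positive for $t\ne0$, as $U$ has no eigenvectors. We claim that $\inf_{t\ne0}\mathsf d(t)>0$. If not, then $\liminf_{t\to+\infty}\mathsf d(t)=0$.

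Let $A=\{t\in\ZZ:\mathsf d(t)<r/2\}$. The balls $B(U^tw,r/8)$, $t\in A$, have equal positive measure and lie in $B(w,3r/4)$. A maximal disjoint family of them is thus finite. So there are $t_1,\dots,t_M$ such that each $t\in A$ satisfies $\mathsf d(t-t_j)<r/4$ for some $j$. Choose an integer $s>\max_j|t_j|$ with $\mathsf d(s)<r/4$. For each $t\in A$ there is then a $j$ with $t-(t_j+s)\in A$, and $t_j+s>0$.

Starting from $0\in A$, we get an infinite decreasing sequence in $A$ with bounded gaps. But $|\langle w,U^tw\rangle|\ge r^2/2$ on $A$. This contradicts Wiener's theorem, since the spectral measure of $w$ is continuous. The claim follows.

\smallskip
\noindent{\it Step 3: conclusion.} By Step 2, there is $\rho\le r/2$ such that the images $U^tB$, $t\in\ZZ$, of $B=B(w,\rho)$ are disjoint. By invariance and~\eqref{besselm},
\[
\int_B\ \sum_{t\in\ZZ}|\langle U^tw',w\rangle|^2\,dm(w')\ =\ \sum_{t\in\ZZ}\int_{U^tB}|\langle w',w\rangle|^2\,dm(w')\ \le\ r^2 .
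\]
Since $m(B)>0$, the sum on the left is finite for some $w'\in B$. The complex spectral measure of the pair $(w',w)$ then has square summable Fourier coefficients, so it is absolutely continuous. Its total mass $\langle w',w\rangle$ is not zero. This is impossible, because $U$ has singular spectrum.

\subsection{The converse}

Let $\psi\notin\HH_{sc}$. If $\psi$ is not orthogonal to some unit eigenvector $e$, then $\mathcal M_T(\psi)\ge|\langle e,\psi\rangle|>0$. Otherwise $P_{ac}\psi$ has a non-zero spectral density $\varrho$. Choose a Borel set $\Sigma$, inside an interval of length one, on which $\varrho\le M$ and $\int_\Sigma\varrho>0$. For integers $0\le n\le T$ let
\[
\phi_n\ =\ (2\pi M)^{-1/2}\,e^{-inH}\,\mathbf 1_\Sigma(H)P_{ac}\psi .
\]
By Parseval's identity, the Gram matrix $\Gamma$ of the $\phi_n$ satisfies $\Gamma\le1$. For $t\in[n,n+1]$,
\[
|\langle\phi_n,e^{-itH}\psi\rangle|\ \ge\ c\ \equiv\ (2\pi M)^{-1/2}\cos(\tfrac12)\int_\Sigma\varrho .
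\]
The compact set $\{e^{-itH}\psi:0\le t\le T\}$ lies within $c/2$ of a finite-dimensional subspace $F$ containing the $\phi_n$. As $F^\perp$ has infinite dimension, it contains vectors $\phi_n'$ with Gram matrix $1-\Gamma$. The vectors $\phi_n+\phi_n'$ are orthonormal, and they give $\mathcal M_T(\psi)\ge c/2$. This completes the proof of Theorem~\ref{thm:sc}.\qed

\subsection{Proof of Corollary~\ref{cor:rage}}

By density we may assume that $\psi_0$ has bounded energy. Then $\sup_t\|\nabla\psi(t)\|<\infty$. Let $e_{n,m}$, $m\ge1$, be the Neumann eigenfunctions of $Q_n$, extended by zero, with eigenvalues $\mu_m\uparrow\infty$. Together they form an orthonormal basis of $L^2(\RR^d)$, and
\begin{equation}\label{neumann}
\|f\|_{L^2(Q_n)}\ \le\ \sum_{m\le M}|\langle e_{n,m},f\rangle|\ +\ \mu_{M+1}^{-1/2}\,\|\nabla f\| .
\end{equation}
The first claim of (1) follows from Theorem~\ref{thm:sc}, letting $T\to\infty$ and then $M\to\infty$. Next, the Gaussian bound on the kernel of $e^{-H_V}$ gives $\|\psi(t)\|_{L^\infty}\le C\|e^{-itH_V}e^{H_V}\psi_0\|_{\rm ul}$. As $e^{H_V}\psi_0\in\HH_{sc}$, this settles $p=\infty$. The other values of $p$ follow by interpolation with $L^2$.

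For (2), by (1) and density it is enough to treat $\psi_0\in\HH_{ac}$ with bounded energy and bounded spectral density $\varrho$. Plancherel's theorem gives $\int_\RR|\langle e,\psi(t)\rangle|^2dt\le2\pi\|\varrho\|_\infty$ for each unit vector $e$. The mean of $\max_{n\in\Lambda_i}|\langle e_{n,m},\psi(t)\rangle|^2$ over $[0,T_i]$ is therefore $\OO(\#\Lambda_i/T_i)$. We conclude by~\eqref{neumann}.\qed

\section{The effective lattice operator; proof of Theorem~\ref{thm:main}}\label{sec:hard}

\subsection{The lattice model}

The well at $y=lL$ will resonate in the Fourier mode $e^{in_lx}$. Take
\[
n_l=(-1)^lN^{l+1}\quad(0\le l\le7),\qquad n_{l+8}=n_l,\qquad s_l=2(k_0+n_l),
\]
where the integer $N\ge3$ is fixed so large that $s_{2j}>v$ and $s_{2j}+s_{2j+1}<0$. Expansions in base $N$ with digits $0,\pm1$ are unique. Hence
\begin{equation}\label{sidon}
n_l-n_m=n_{l'}-n_{m'}\neq0\quad\Longrightarrow\quad l\equiv l',\ \ m\equiv m'\pmod 8 .
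\end{equation}
Adding a constant to $\omega$ amounts to adding it to $V$. We may thus assume that $E_0\le-2$ is so negative that
\begin{equation}\label{kappa}
\kappa_l\ \equiv\ \big((k_0+n_l)^2-E_0\big)^{1/2}\quad\text{satisfies}\quad \kappa\le\kappa_l\le\tfrac{13}{12}\kappa,\qquad \kappa\equiv\min_l\kappa_l .
\end{equation}
The numbers $\kappa_0,\dots,\kappa_7$ are distinct, since $2k_0\notin\ZZ$. The only remaining parameter is $L\gg1$, and we set
\[
\eps=e^{-\kappa L},\qquad\delta=\eps^7 .
\]

Let $S={\rm diag}(s_l)$ on $\ell^2$, and group the indices into cells $\{2j,2j+1\}$. As $s_{2j+1}<v<s_{2j}$, each cell has a real orthonormal basis in which
\[
S=\begin{pmatrix}v&c_j\\c_j&-w_j\end{pmatrix},\qquad c_j=\sqrt{(s_{2j}-v)(v-s_{2j+1})},\qquad w_j=v-s_{2j}-s_{2j+1}>v .
\]
Write $(a_j,b_j)$ for the coordinates of $u\in\ell^2$ in these bases. For $\tau\in\ell^\infty$ define $K_\tau$ by
\begin{align*}
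(K_\tau u)^a_j\ &=\ -c_{j-1}b_{j-1}+\tau_{2j}a_j+\tfrac12\big(\tau_{2j+1}a_{j+1}+\tau_{2j-1}a_{j-1}\big),\\
(K_\tau u)^b_j\ &=\ -c_ja_{j+1}.
\end{align*}
In the original basis $K_\tau$ is a symmetric matrix, and $(K_\tau)_{lm}=0$ for $|l-m|>3$. Our model is
\[
M_\tau(\zeta)\ =\ \zeta(S-v)+K_\tau .
\]
For $|\zeta|<1$, the operator $M_0(\zeta)$ annihilates the edge state $a_j=\zeta^j$, $b_j=0$. We need two further properties.

First, let $\Gamma(a,b)=(a,-b)$. Then $\Gamma$ anticommutes with $K_0$, and ${\rm Re}\langle\Gamma u,Su\rangle\ge v\|u\|^2$. Pairing with $\Gamma u$ gives
\begin{equation}\label{gap}
\|(\zeta S+K_0)u\|\ \ge\ v\,|\zeta|\,\|u\|,\qquad\zeta\in\RR .
\end{equation}

Second, let $\ee$ be the unit vector with $a_0=1$, and let $\Pi$ be the orthogonal projection onto $\ee^\perp$. The equation $\Pi M_0(\zeta)u=(f,g)$, with $a_0=0$, reads
\[
\zeta c_jb_j-c_{j-1}b_{j-1}=f_j\quad(j\ge1),\qquad c_j(\zeta a_j-a_{j+1})-(v+w_j)\zeta b_j=g_j\quad(j\ge0).
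\]
For complex $|\zeta|\le3/4$ it is uniquely solvable in $\ell^2$ by geometric series, first for $b$ and then for $a$. Thus there is $C_0$ such that
\begin{equation}\label{C0}
\big\|(\Pi M_0(\zeta)\Pi)^{-1}\big\|\ \le\ C_0/2\quad\text{on }\ee^\perp,\qquad|\zeta|\le3/4 .
\end{equation}

\subsection{The two main steps, and the proof of Theorem~\ref{thm:main}}

The first step realizes the model by a potential, up to a small error.

\begin{Proposition}[Effective operator]\label{prop:eff}
There exist $\rho_1,C>0$ with the following property. For all large $L$ there is a family of potentials $V_\tau\in C_b^\infty$ of the form~\eqref{Vform}, indexed by complex $\tau$ with $\|\tau\|_\infty<1$. They vanish for large negative $y$ and are real for real $\tau$. There are also an isometry $\JJ:\ell^2\to\mathfrak h$ and operators on $\ell^2$,
\begin{equation}\label{Heff}
\Heff(k,E,\tau)\ =\ (k-k_0)S+\delta K_\tau+(k-k_0)^2+E_0-E+\delta\,\mathcal E(k,E,\tau),
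\end{equation}
defined for complex $k,E$ with $|k-k_0|,|E-E_0|<\rho_1$, such that:
\begin{enumerate}[(1)]
\item $\mathcal E$ is holomorphic, is real and symmetric for real arguments, and $|\mathcal E_{lm}|\le C\eps^{1/2}2^{-|l-m|}$.
\item For real arguments, $H(k)-E$ is invertible if $\Heff$ is, and their kernels have the same dimension. If $(H(k)-E)f=g$ and $u=\JJ^*f$, then
\begin{equation}\label{apriori}
\|f\|\le(1+C\eps)\|u\|+C\|g\|,\qquad\|\Heff u\|\le(1+C\eps)\|g\| .
\end{equation}
\item Fix $\rho>0$. If $L$ is large enough, $\tau$ is real, and $k\in\RR$ is at distance at least $\rho$ from $\pm k_0+\ZZ$, then ${\rm dist}(E_0,\sigma(H(k)))\ge\rho^2/4$.
\end{enumerate}
\end{Proposition}

The second step removes the effect of the error exactly.

\begin{Lemma}[Tuning Lemma]\label{lem:tuning}
There exist $\eta_0,C>0$ with the following property. Let $\eta\le\eta_0$. Let $R(\zeta,\tau)$ be a matrix whose entries are holomorphic for $|\zeta|<3$, $\|\tau\|_\infty<1$, are real for real arguments, and satisfy $|R_{lm}|\le\eta\,2^{-|l-m|}$. Then there is a real sequence $\tau$, independent of $\zeta$ and with $\|\tau\|_\infty\le C\eta$, such that
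\[
A(\zeta)\ \equiv\ M_\tau(\zeta)+R(\zeta,\tau)
\]
has a one-dimensional kernel in $\ell^2$ for every $|\zeta|\le1/2$. Moreover $\|(\Pi A(\zeta)\Pi)^{-1}\|\le C_0$ for these $\zeta$.
\end{Lemma}

These are proved in sections~\ref{sec:reduction} and~\ref{sec:tuning}, respectively.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $k=k_0+\delta\zeta$. For complex $|\zeta|<3$ we have $\omega(k)=E_0+v\delta\zeta+\OO(\delta^2)$. By~\eqref{Heff},
\[
\Heff(k,\omega(k),\tau)\ =\ \delta\,\big(M_\tau(\zeta)+R(\zeta,\tau)\big),
\]
where $R$ satisfies the hypotheses of Lemma~\ref{lem:tuning} with $\eta=C\eps^{1/2}$. Let $\tau=o(1)$ be the sequence given by the lemma. Set $V=V_\tau$ and
\[
\zeta_0=\min\Big(\frac12,\frac1{4vC_0}\Big),\qquad I=\Big\{k\in\RR:|k-k_0|<\frac{\zeta_0\delta}2\Big\},\qquad J=\omega(I).
\]
For $E\in J$ we have $|E-E_0|\le(\frac12+o(1))v\zeta_0\delta$. Let $\rho=\min(\rho_1/2,v/4)$. By Proposition~\ref{prop:eff}(3), and the symmetries $k\mapsto-k$ and $k\mapsto k+1$, it remains to consider real $k$ with $|k-k_0|\le\rho$.

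\smallskip
\noindent{\it The range $\zeta_0\delta\le|k-k_0|\le\rho$.} For $E\in J$, \eqref{gap} and~\eqref{Heff} give
\[
\|\Heff u\|\ \ge\ \big(\tfrac34v|k-k_0|-|E-E_0|-o(1)\delta\big)\|u\|\ \ge\ \big(\tfrac14-o(1)\big)v\zeta_0\delta\,\|u\| .
\]
So the self-adjoint operator $\Heff$ is invertible, and $\sigma(H(k))\cap J=\emptyset$.

\smallskip
\noindent{\it The range $|k-k_0|\le\zeta_0\delta$.} By Lemma~\ref{lem:tuning} and Proposition~\ref{prop:eff}(2), $\omega(k)$ is an eigenvalue of $H(k)$. The interval with center $\omega(k)$ and radius $2v\zeta_0\delta$ contains $J$. We claim that the spectral subspace of $H(k)$ for this interval is one-dimensional.

If not, it contains a unit vector $f$ such that $u=\JJ^*f$ is orthogonal to $\ee$. The vector $g=(H(k)-\omega(k))f$ has norm at most $2v\zeta_0\delta\le\delta/(2C_0)$. By~\eqref{apriori}, $\|u\|\ge1-o(1)$, and
\[
\frac{\delta}{C_0}\|u\|\ \le\ \delta\|\Pi A(\zeta)u\|\ \le\ \|\Heff u\|\ \le\ (1+o(1))\frac{\delta}{2C_0}.
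\]
This is a contradiction. Hence $\omega(k)$ is simple and $\sigma(H(k))\cap J=\{\omega(k)\}\cap J$. As $\omega$ is increasing on the present range, $\omega(k)\in J$ exactly when $k\in I$.
\end{proof}

\subsection{Exact cancellation of the error; proof of Lemma~\ref{lem:tuning}}\label{sec:tuning}

Let $\Alg$ be the real Banach algebra of Laurent series $f=\sum_{n\in\ZZ}f_n\zeta^n$ with real coefficients and norm $\|f\|=\sum|f_n|2^{|n|}$. On the annulus $1/2\le|\zeta|\le2$ one has $|f(\zeta)|\le\|f\|$. Let $\pi_-$, $\pi_0$, $\pi_+$ be the projections onto the powers $n<0$, $n\in\{0,1\}$ and $n\ge2$. Our unknown is
\[
X=(p,\beta,\tau,\nu)\ \in\ \mathcal Y\ \equiv\ \ell^\infty(\Alg)\times\ell^\infty(\Alg)\times\ell^\infty(\RR)\times\pi_-\Alg ,
\]
with the maximum norm. For $\|X\|\le1/3$ define a sequence $u$ by
\[
a_0=1,\qquad a_{j+1}=\zeta(1+p_j)\,a_j,\qquad b_j=\beta_ja_j/c_j .
\]
We first solve the eigenvalue equation with the counterterm $\nu$:
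\begin{equation}\label{counter}
\big(M_\tau(\zeta)+R(\zeta,\tau)\big)u\ =\ \nu(\zeta)\,\ee .
\end{equation}
After division of the equations of cell $j$ by $a_j$, this becomes
\begin{align}
\zeta\beta_j-\zeta^{-1}\beta_{j-1}+\tau_{2j}+\tfrac12\big(\tau_{2j+1}\zeta+\tau_{2j-1}\zeta^{-1}\big)-\mathbf 1_{j=0}\,\nu\ &=\ \mathcal N^a_j(X),\label{La}\\
-c_j\zeta p_j-c_j^{-1}(v+w_j)\zeta\beta_j\ &=\ \mathcal N^b_j(X),\label{Lb}
\end{align}
where
\[
\mathcal N_j^a=-\frac{(\beta_{j-1}-\frac12\tau_{2j-1})\,p_{j-1}}{\zeta(1+p_{j-1})}-\frac12\tau_{2j+1}\zeta p_j-\frac{(Ru)^a_j}{a_j},\qquad\mathcal N_j^b=-\frac{(Ru)^b_j}{a_j}.
\]
We write the system as $\mathcal LX=\mathcal N(X)$, with $\mathcal L:\mathcal Y\to\ell^\infty(\Alg)^2$ linear.

\smallskip
\noindent{\it Step 1: the nonlinear terms.} Both $\zeta(1+p_j)$ and its inverse have norm at most $3$ in $\Alg$. Hence $\|a_i/a_j\|\le3^{|i-j|}$, and $a_i/a_j$ is Lipschitz in $p$ with constant $C|i-j|3^{|i-j|}$. By Cauchy's estimates, the entries of $R$ between cells $i$ and $j$ belong to $\Alg$. Their norms, and their Lipschitz constants in $\tau$, are at most $C\eta\,4^{-|i-j|}$. The sums over $i$ therefore converge, uniformly in $j$. The other terms of $\mathcal N$ are quadratic. Consequently $\|\mathcal N(0)\|\le C\eta$, and for $\rho\le1/3$ the map $\mathcal N$ is Lipschitz on the ball $\|X\|\le\rho$ with constant $C(\eta+\rho)$.

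\smallskip
\noindent{\it Step 2: $\mathcal L$ has a bounded right inverse.} Equation~\eqref{Lb} determines $p$ once $\beta$ is known. It suffices to solve~\eqref{La} with a given right-hand side $(f_j)\in\ell^\infty(\Alg)$. In terms of $r_j=\zeta(\beta_j-\frac12\tau_{2j+1})$ it reads
\begin{equation}\label{rec}
r_j-\zeta^{-2}r_{j-1}+\tau_{2j}+\tau_{2j+1}\zeta-\mathbf 1_{j=0}\,\nu\ =\ f_j .
\end{equation}
We propagate the high powers forward in $j$ and the low powers backward. Put $r_j=r_j'+r_j''$, with
\[
r_j'=\sum_{i=0}^j(\pi_+\zeta^{-2})^{j-i}\pi_+f_i,\qquad r_j''=-\sum_{i>j}(\zeta^2\pi_-)^{i-j}f_i .
\]
The operator $\pi_+\zeta^{-2}$ has norm $1/4$. For $m\ge1$, the operator $(\zeta^2\pi_-)^m$ sends $\zeta^{-n}$ to $\zeta^{2m-n}$ if $n\ge2m-1$, and to $0$ otherwise. Its norm is thus $4^{1-m}$. So $r'$ and $r''$ are bounded by $C\sup_i\|f_i\|$.

We have $\pi_-\zeta^{-2}r'_{j-1}=0$ and $\pi_+r_j''=0$. Also $r''_{j-1}=\zeta^2\pi_-(r_j''-f_j)$ for $j\ge1$. It follows that
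\[
r_j'-\zeta^{-2}r_{j-1}'=\pi_+f_j-\pi_0\zeta^{-2}r'_{j-1}\quad(j\ge0),\qquad r_j''-\zeta^{-2}r_{j-1}''=\pi_-f_j+\pi_0r_j''\quad(j\ge1).
\]
Hence~\eqref{rec} holds for all $j\ge0$ with
\[
\tau_{2j}+\tau_{2j+1}\zeta\ =\ \pi_0\big(f_j+\zeta^{-2}r_{j-1}'-r_j''\big),\qquad\nu\ =\ \pi_-(r_0''-f_0).
\]
This defines a bounded linear right inverse $\mathcal L^{-1}$.

By Step 1, for small $\eta$ the map $\mathcal L^{-1}\mathcal N$ is a contraction of a ball of radius $C\eta$. Its fixed point solves~\eqref{La}--\eqref{Lb}. We fix this solution, and with it $\tau$.

\smallskip
\noindent{\it Step 3: the counterterm vanishes.} Since $\|A(\zeta)-M_0(\zeta)\|\le C\eta$, \eqref{C0} gives $\|(\Pi A\Pi)^{-1}\|\le C_0$ for $|\zeta|\le3/4$. The $\ell^2$ solutions of $\Pi Au=0$ are therefore the multiples of
\[
u_*(\zeta)=\ee-(\Pi A\Pi)^{-1}\Pi A\,\ee,\qquad\text{and}\qquad A(\zeta)u_*(\zeta)=F(\zeta)\,\ee ,
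\]
where $F$ is holomorphic in $|\zeta|<3/4$.

On the circle $|\zeta|=1/2$ we have $|a_{j+1}/a_j|\le2/3$. There, the solution $u$ of~\eqref{counter} belongs to $\ell^2$. As $a_0=1$, it equals $u_*$, and so $F=\nu$ on this circle. But $F$ contains only non-negative powers of $\zeta$, and $\nu$ only negative ones. Both must vanish. Thus $F\equiv0$, and $u_*(\zeta)$ spans the kernel of $A(\zeta)$.\qed

\subsection{Proof of Proposition~\ref{prop:eff}}\label{sec:reduction}

Let $V_*(y)$, $h=D_y^2+V_*$ and $\varphi_l(y)$ be given by Lemma~\ref{lem:wells}, and set $H_*(k)=(D_x+k)^2+h$. The functions $\Phi_l=e^{in_lx}\varphi_l(y)$ are orthonormal, since two of them have either different frequencies or disjoint supports. Define $\JJ u=\sum_lu_l\Phi_l$. The supports have bounded overlap, so $\JJ$ is also uniformly bounded into $H^2$.

\smallskip
\noindent{\it Step 1: the oscillatory potential.} Fix $0\le\chi\in C_c^\infty(-1,1)$, equal to $1$ on $[-\frac12,\frac12]$. For $0\le m-l\le3$ set
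\[
g_{lm}(y)\ =\ g_{ml}(y)\ =\ \frac{\chi(y-lL)\,\varphi_l(y)\varphi_m(y)}{\int\chi(\cdot-lL)\,\varphi_l^2\varphi_m^2},\qquad\text{so that}\quad\int g_{lm}\varphi_l\varphi_m=1 .
\]
On $|y-lL|\le1$ we have $\varphi_l\asymp1$. On the same interval, $\varphi_m$ solves an equation with bounded coefficients and $|\varphi_m|+|\varphi_m'|\asymp e^{-\kappa_m(m-l)L}$. The denominator is thus $\asymp e^{-2\kappa_m(m-l)L}$. By~\eqref{kappa}, $|g_{lm}|\le Ce^{\kappa_m(m-l)L}\le C\eps^{-13/4}$. The differential equation gives the same bound for each derivative. Define
\[
V_\tau=V_*+q_\tau,\qquad q_\tau(x,y)=\delta\sum_{|l-m|\le3}(K_\tau)_{lm}\,g_{lm}(y)\,e^{i(n_l-n_m)x}.
\]
By symmetry in $(l,m)$ this has the form~\eqref{Vform}, and $\|q_\tau\|_{L^\infty}\le C\eps^{15/4}$.

The term $(l,m)$ contributes to $\langle\Phi_{l'},q_\tau\Phi_{m'}\rangle$ only if $n_l-n_m=n_{l'}-n_{m'}$ and both $l'$ and $m'$ are within $4$ of $\min(l,m)$. In that case $|l-l'|,|m-m'|\le7$. If $l\ne m$, then~\eqref{sidon} forces $(l',m')=(l,m)$. If $l=m$, then $n_{l'}=n_{m'}$, and only $l'=m'$ contributes, by disjointness of supports. For $l'\ne l$ we have $|\int g_{ll}\varphi_{l'}^2|\le C\eps^2$. Hence $\JJ^*q_\tau\JJ-\delta K_\tau$ is diagonal, of size $\OO(\delta\eps^2)$.

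The matrix $\JJ^*H_*(k)\JJ$ is diagonal too. By Lemma~\ref{lem:wells}(2), its entries are $(k+n_l)^2-\kappa_l^2+\OO(\eps^8)$. Altogether,
\begin{equation}\label{first}
\JJ^*(H(k)-E)\JJ\ =\ (k-k_0)S+\delta K_\tau+(k-k_0)^2+E_0-E+{\rm diag}\big(\OO(\delta\eps)\big).
\end{equation}

Let $Z_*=(H_*(k_0)-E_0)\JJ$ and $Z_\tau=Z_*+q_\tau\JJ$. By Lemma~\ref{lem:wells}(2), $\|Z_*\|\le C\eps^4$ and $\|Z_\tau\|\le C\eps^{15/4}$. The $l$-th column of $Z_\tau$ is supported in $|y-lL|\le4L$. Note that $(H(k)-E)\JJ-Z_\tau$ equals $\JJ$ times a diagonal matrix.

\smallskip
\noindent{\it Step 2: the non-resonant modes.} On the Fourier mode $e^{inx}$, and for real $k$, the operator $H_*(k)-E_0$ acts as $h-\lambda$ with $\lambda=E_0-(k+n)^2\le-2$. We have
\[
|\lambda+\kappa_l^2|\ =\ |k_0-k+n_l-n|\ |k_0+k+n_l+n| .
\]
In the situation of (3), this is at least $\rho^2$ for all $n$ and $l$. So (3) follows from Lemma~\ref{lem:wells}(3) and the smallness of $q_\tau$. For $k=k_0$ and $n\ne n_l$, it is at least $\rho_0={\rm dist}(2k_0,\ZZ)$. The same lemma gives
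\begin{equation}\label{coercive}
\|(H_*(k_0)-E_0)f\|\ \ge\ \tfrac12\rho_0\|f\|\qquad\text{if }\JJ^*f=0 .
\end{equation}

\noindent{\it Step 3: the Grushin problem.} Consider
\[
\mathcal G=\begin{pmatrix}H(k)-E&\JJ\\\JJ^*&0\end{pmatrix}:\ H^2\oplus\ell^2\to\mathfrak h\oplus\ell^2 .
\]
First replace $H(k)-E$ by $H_*(k_0)-E_0$, so that $\mathcal G$ is self-adjoint. If $\mathcal G(f,z)=(g,u)$, then $z=\JJ^*g-Z_*^*f$. Applying~\eqref{coercive} to $f-\JJ u$ gives $\frac12\rho_0\|f-\JJ u\|\le2\|g\|+C\eps^4\|f\|$. Hence $\mathcal G$ is invertible, and by elliptic regularity its inverse is uniformly bounded into $H^2\oplus\ell^2$. By a Neumann series, the true $\mathcal G$ has a uniformly bounded inverse, holomorphic in $(k,E,\tau)$, if $\rho_1$ is small and $L$ is large.

Let $G$ be the upper left block of $\mathcal G^{-1}$. It satisfies $G\JJ=0$ and $\JJ^*G=0$. The solution of $\mathcal G(f,z)=(g,u)$ is
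\begin{equation}\label{solve}
f=\JJ u+G(g-Z_\tau u),\qquad z=(\JJ^*-Z_{\bar\tau}^*G)\,g-\Heff u,
\end{equation}
where we define
\begin{equation}\label{defeff}
\Heff\ \equiv\ \JJ^*(H(k)-E)\JJ-Z_{\bar\tau}^*\,G\,Z_\tau .
\end{equation}
The equations $(H(k)-E)f=g$, $\JJ^*f=u$ are equivalent to~\eqref{solve} with $z=0$. All the assertions of (2) follow.

For real arguments $\Heff$ is self-adjoint. It is also real, because the conjugation $f\mapsto\overline{f(-x,y)}$ commutes with $H(k)$ and fixes each $\Phi_l$.

\smallskip
\noindent{\it Step 4: off-diagonal decay.} Conjugate $\mathcal G$ by $e^{\mu y}\oplus{\rm diag}(e^{\mu lL})$, with $\mu$ complex and $|\mu|<2/L$. This replaces $D_y$ by $D_y+i\mu$, and $\Phi_l$ by $e^{\pm\mu(y-lL)}\Phi_l$. By the exponential decay of $\varphi_l$, it changes $\mathcal G$ by $\OO(1/L)$. The conjugated operator thus has a uniformly bounded inverse, holomorphic in $\mu$. For imaginary $\mu$ the upper left block of that inverse is $e^{\mu y}Ge^{-\mu y}$. Tested against compactly supported functions, this identity extends to all $\mu$ by analyticity.

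Taking $\mu=\pm1/L$ and using the supports of the columns of $Z_\tau$, we obtain
\[
\big|(Z_{\bar\tau}^*GZ_\tau)_{lm}\big|\ \le\ C\eps^{15/2}e^{-|l-m|}\ \le\ C\,\delta\,\eps^{1/2}\,2^{-|l-m|}.
\]
With~\eqref{first} and~\eqref{defeff}, this proves~\eqref{Heff} and (1).\qed

\appendix
\section{Estimates for the array of wells}\label{sec:wells}

\begin{Lemma}\label{lem:wells}
For large $L$ there exist numbers $\theta_l=\kappa_l+\OO(\eps^2)$ and real functions $\varphi_l\in C_c^\infty(lL-4L,lL+4L)$, with $\|\varphi_l\|=1$, such that the following holds for
\[
V_*(y)=\sum_{l\ge0}W_{\theta_l}(y-lL),\qquad h=D_y^2+V_* .
\]
\begin{enumerate}[(1)]
\item On $|y-lL|\le4L-1$, one has $(h+\kappa_l^2)\varphi_l=0$ and $|\varphi_l|+|\varphi_l'|\asymp e^{-\kappa_l|y-lL|}$. The upper bound holds on $\RR$, and $\varphi_l\asymp1$ on $|y-lL|\le1$.
\item $\|(h+\kappa_l^2)\varphi_l\|\le C\eps^4$ and $|\langle\varphi_l,(h+\kappa_l^2)\varphi_l\rangle|\le C\eps^8$.
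\item Fix $0<\rho\le1$ and let $L$ be large enough. Let $\lambda\le-2$, and let $f\in H^2(\RR)$ be orthogonal to every $\varphi_l$ with $|\lambda+\kappa_l^2|<\rho$. Then $\|(h-\lambda)f\|\ge\frac12\rho\|f\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\Theta_l=[\kappa_l-\sigma,\kappa_l+\sigma]$. We fix $\sigma$ so small that $\Theta_0,\dots,\Theta_7\subset(0,\infty)$ are disjoint and $\gamma_l(\theta)=\alpha(\kappa_l/\theta)$ has non-zero derivative on $\Theta_l$. Recall that $\gamma_l(\kappa_l)=0$. For the moment, let the $\theta_m\in\Theta_m$ be arbitrary.

Fix $l$, and let $h_l$ be the operator which contains only the wells $m$ with $|m-l|\le4$. Let $F_\pm$ be the solutions of $(h_l+\kappa_l^2)F=0$ which decay at $\pm\infty$. We follow $F_+$ from right to left. Suppose that, just to the right of a well $m>l$, it is a multiple of
\begin{equation}\label{form}
e^{-\kappa_l(y-mL)}+\OO(\eps^2)\,e^{\kappa_l(y-mL)} .
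\end{equation}
This is true for $m=l+4$. Since $\kappa_l\notin\Theta_m$, we have $|\alpha(\kappa_l/\theta_m)|\asymp1$. By~\eqref{jost}, the solution~\eqref{form} continues to the left of the well as $Ae^{-\kappa_l(y-mL)}+Be^{\kappa_l(y-mL)}$, with $|A|\asymp1$ and $B=\OO(1)$. This is $Ae^{\kappa_lL}$ times an expression~\eqref{form} with $m-1$ in place of $m$.

After four steps we reach $m=l$, where we normalize $F_+$ to have the form~\eqref{form}. Then $|F_+|+|F_+'|\asymp e^{-\kappa_l(y-lL)}$ for $y\ge lL$. Between the wells, the lower bound follows from $F_+'-\kappa_lF_+$, which contains only the decaying exponential. Inside the wells it follows from Gronwall's inequality. We treat $F_-$ in the same way. On bounded neighborhoods of $lL$, the functions $F_\pm$ are $\OO(\eps^2)$-close in $C^1$ to the Jost solutions of the single well.

By~\eqref{jost}, the Wronskian of $F_+$ and $F_-$ equals $2\kappa_l(\gamma_l(\theta_l)-r_l(\theta))$. Here $r_l=\OO(\eps^2)$ is a continuous function of finitely many $\theta_m$. The map $\theta\mapsto(\gamma_l^{-1}(r_l(\theta)))_{l\ge0}$ sends $\prod_l\Theta_l$ continuously into itself, for the product topology. By the Schauder--Tychonoff theorem it has a fixed point. For this choice, $\theta_l=\kappa_l+\OO(\eps^2)$ and all the Wronskians vanish.

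Thus $F_+$ is an eigenfunction of $h_l$, and $|F_+|+|F_+'|\asymp e^{-\kappa_l|y-lL|}$ on $\RR$. Let $\varphi_l$ be the normalization of $\xi F_+$, where the cutoff $\xi$ equals $1$ for $|y-lL|\le4L-1$, is supported in $|y-lL|<4L$, and has uniformly bounded derivatives. Near $lL$, the function $\varphi_l$ is uniformly close to the positive normalized ground state $\phi_l$ of the single well $W_{\theta_l}(\cdot-lL)$. With the exponential bound, this gives $\|\varphi_l-\phi_l\|=o(1)$. Item (1) follows. Item (2) follows from
\[
(h+\kappa_l^2)(\xi F_+)=-2\xi'F_+'-\xi''F_+,\qquad\langle\xi F_+,(h+\kappa_l^2)\xi F_+\rangle=\int\xi'^2F_+^2 .
\]

For (3), take a partition $\sum_{l\ge0}\chi_l^2=1$ with $\chi_l',\chi_l''=\OO(1/L)$. Here $\chi_l=1$ on $|y-lL|\le L/3$ and $\chi_l$ is supported in $|y-lL|\le2L/3$, except that $\chi_0=1$ on the whole negative half-line. On the support of $\chi_l$, the operator $h$ agrees with a single-well operator, whose spectrum is $\{-\theta_l^2\}\cup[0,\infty)$. With $\Lambda=\{l:|\lambda+\kappa_l^2|<\rho\}$, it follows that
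\[
(\rho-o(1))^2\|\chi_lf\|^2\ \le\ \|(h-\lambda)\chi_lf\|^2+\mathbf 1_{l\in\Lambda}\,|\langle\chi_l\phi_l-\varphi_l,f\rangle|^2 .
\]
The functions $\chi_l\phi_l-\varphi_l$ have norm $o(1)$ and supports of bounded overlap. So the last terms sum to $o(1)\|f\|^2$. Finally,
\[
\Big(\sum_l\|(h-\lambda)\chi_lf\|^2\Big)^{1/2}\le\|(h-\lambda)f\|+\frac CL\|f\|_{H^1},\qquad\|f'\|^2\le\langle f,(h-\lambda)f\rangle+C\|f\|^2 ,
\]
where the second inequality uses $\lambda<0$. Summing over $l$ yields (3), uniformly in $\lambda$.
\end{proof}

\end{document}
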